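\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\gR}{\mathfrak{R}}
\newcommand{\MG}{\overline{\mathfrak{M}}_{\mathrm{G}}}
\newcommand{\MRU}{\overline{\mathfrak{M}}_{\mathrm{RU}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
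\numberwithin{equation}{section}

\title[The closure of the Rana--Urz\'ua component]{The closure of the Rana--Urz\'ua component and intersections of T-divisors in $\overline{\gM}_{1,3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Besides the Gieseker component, the moduli space of stable surfaces with $K_X^2=1$ and $\chi(X)=3$ has a component of dimension $28$ whose general member has a $\frac1{25}(1,14)$ singularity. We determine every surface in its closure, and how this closure meets the Gieseker component and the T-divisors. In particular, the divisors given by the singularities $\frac14(1,1)$ and $\frac1{25}(1,14)$, which were expected to be disjoint, meet in an irreducible subset of codimension two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space of stable surfaces \cite{KSB,Kol23} compactifies the moduli space of surfaces of general type, but few of its components are known completely. A standard test case is that of I-surfaces, the stable surfaces with $K_X^2=1$, $p_g=2$ and $q=0$.

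Their moduli space $\overline{\gM}_{1,3}$ contains the closure $\MG$ of the Gieseker component, whose general member is a hypersurface of degree $10$ in $\PP(1,1,2,5)$. It also contains the closure $\MRU$ of the family of surfaces with a $\frac1{25}(1,14)$ singularity found by Rana and Urz\'ua \cite{RU,FPRR}. Both are irreducible components of dimension $28$. Coughlan, Franciosi, Pardini, Rana and Rollenske \cite{CFPRR} studied the four T-divisors of Table~\ref{tab}. We take these to be closed in $\overline{\gM}_{1,3}$ and label them by the Cartier index of their general member.

\begin{table}[ht]
\caption{The T-divisors}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
Divisor & Singularities of the general member & Contained in\\
\midrule
$\gD_2$ & $\frac14(1,1)$ & $\MG$\\
$\gD_3$ & $\frac1{18}(1,5)$ & $\MG$\\
$\gD_5$ & $\frac1{25}(1,14)$, cuspidal type & $\MG$ and $\MRU$\\
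$\gD_{15}$ & $\frac19(1,5)+\frac1{25}(1,14)$ & $\MRU$\\
\bottomrule
\end{tabular}
\end{table}

They showed that $\gD_5$ lies in both components and found subsets of codimension two in $\gD_3\cap\gD_5\cap\gD_{15}$ and in $\gD_2\cap\gD_3$. They also proved that no T-singular I-surface has both a $\frac14(1,1)$ and a $\frac1{25}(1,14)$ point. This led them to expect that $\gD_2\cap\gD_5$ is empty, or else of high codimension.

Since then, Monreal, Negrete and Urz\'ua \cite{MNU} have classified all I-surfaces with T-singularities, and those with $2K_X$ Cartier have been classified in \cite{CFPR}, which also lists the strata known at the time. Divisors of reducible surfaces in $\MG$ are studied in \cite{GPSZ,RT,CFPR}. These results do not determine the intersections of the closed divisors, for which one has to control degenerations of any index and with any number of components.

We do this for the whole of $\MRU$. The answer is given in terms of \emph{RU-trees} (Definition~\ref{def: tree}). These are rooted trees with a Weierstrass equation at each vertex. The root carries a hypersurface of degree $51$ in $\PP(1,3,17,25)$, with two distinguished coefficients $\theta$ and $\tau$. Every other vertex has a weight in the set
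\[
W=\left\{\tfrac76,\tfrac54,\tfrac43,\tfrac32,\tfrac53,\tfrac74,\tfrac{11}6,2,\tfrac{13}6,\tfrac94,\tfrac73,\tfrac52\right\},
\]
and the tree is called \emph{special} if the weight $\frac52$ occurs. An RU-tree $\cT$ defines an explicit stable surface $X_\cT$ with one component for each vertex.

\begin{thm}\label{thm: closure}
The surfaces parametrised by $\MRU$ are exactly the surfaces $X_\cT$. They have at most $13$ irreducible components, and this bound is attained. The reducible ones form the union of twelve irreducible divisors $\Delta_c$, $c\in W$.
\end{thm}

\begin{thm}\label{thm: intersections}
The following equalities of closed subsets hold.
\begin{enumerate}
\item $\MG\cap\MRU=\gD_5$. The surface $X_\cT$ is smoothable if and only if $\theta=0$.
\item $\gD_3\cap\MRU=\gD_{15}\cap\MG$. This set is irreducible of dimension $26$ and consists of the $X_\cT$ with $\theta=\tau=0$.
\item $\gD_2\cap\MRU=\gD_2\cap\gD_5$. This set is irreducible of dimension $26$ and consists of the $X_\cT$ with $\theta=0$ and $\cT$ special. Its general member is the union of two hypersurfaces
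\[
S_{12}\subset\PP(2,3,4,5)\quad\text{and}\quad S_{30}\subset\PP(1,2,10,15)
\]
glued along a rational curve.
\item $\gD_2\cap\gD_{15}=\gD_2\cap\gD_3\cap\gD_5\cap\gD_{15}$. This set is irreducible of dimension $25$.
\end{enumerate}
\end{thm}

Items (1) and (2) say that the corresponding intersections found in \cite{CFPRR} acquire no further components at the boundary. Item (3) disproves both forms of the expectation recalled above. We do not treat the boundary of $\gD_2\cap\gD_3$ away from $\MRU$, nor the scheme structure of the intersections.

Theorem~\ref{thm: closure} is proved in Sections~\ref{sec: limits} and~\ref{sec: divisors} by iterated weighted blow ups. A single step is a local stable reduction in the style of Hassett \cite{Has}. For the weights $\frac76,\frac54,\frac43$ it produces the K3 tails attached to the singularities $E_{12},E_{13},E_{14}$ in \cite{GPSZ}. Trees of such components occur, under the name pseudoelliptic, in the work of La Nave \cite{LN} and Ascher--Bejleri \cite{AB} on elliptic surface pairs. The new point is a choice of root for which no flip is needed and at most one curve has to be contracted.

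Section~\ref{sec: meet} constructs the intersection of $\gD_2$ and $\gD_5$ by explicit equations. Section~\ref{sec: intersections} excludes all other intersections. There we use the bicanonical involution as an obstruction to smoothing, an idea taken from \cite[Prop.~3.18]{FPRR}.

\section{Preliminaries}

The ground field is $\CC$. Let $R=\CC\{s\}$ and let $\KK$ be its fraction field. \emph{Reduction} means setting $s=0$, and \emph{base change} means adjoining a root of $s$. A $\KK$-point of an irreducible complex variety is \emph{general} if it avoids a suitable proper closed subset.

\subsection{Stable limits}
We use the following standard facts, for which we refer to \cite[Ch.~5]{Kol13} and \cite[Ch.~2]{Kol23}.

\begin{itemize}
\item[(S1)] After base change, a stable surface over $\KK$ has a unique stable extension over $R$, and its automorphisms extend. The central fiber is the \emph{stable limit}. The closure in moduli of an irreducible family consists of the stable limits of its general $\KK$-points. The stable limit of a reducible surface is glued from the stable limits of its components, each with the double curve as boundary.
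\item[(S2)] Let $\cX$ be a flat projective extension of a klt stable surface over $\KK$. If the central fiber is semi-log-canonical (slc) and $K_\cX$ is $\QQ$-Cartier and nef, then the stable extension is obtained by contracting the $K_\cX$-trivial curves.
\item[(S3)] An slc surface is determined by its normalisation, the conductor, and the gluing involution on the normalised conductor.
\end{itemize}

\subsection{Weierstrass pairs}
A \emph{Weierstrass pair} is a pair $(A,B)\neq(0,0)$ of polynomials in $t$. It defines an integral affine surface
\[
U(A,B)\colon\ y^2=x^3+A(t)x+B(t).
\]
Its \emph{degree} $d$ and its \emph{multiplicity} $c_p$ at $t=p$ are
\[
d=\max\left\{\tfrac14\deg A,\tfrac16\deg B\right\},\qquad
c_p=\min\left\{\tfrac14\ord_pA,\tfrac16\ord_pB\right\}.
\]
These numbers lie in $\frac14\ZZ\cup\frac16\ZZ$, and $\sum_pc_p\le d$. The \emph{leading coefficients} are those of $t^{4d}$ in $A$ and $t^{6d}$ in $B$. The \emph{initial coefficients} at $p$ are those of $(t-p)^{4c_p}$ in $A$ and $(t-p)^{6c_p}$ in $B$. A power with non-integral exponent always has coefficient zero.

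\begin{lem}\label{lem: cone}
Let $C$ be the cone $y^2=x^3+\alpha t^{4c}x+\beta t^{6c}$, where $c>0$ and $(\alpha,\beta)\ne(0,0)$. Let $H$ be the total space of a deformation of $C$ with parameters $\sigma_1,\dots,\sigma_m$. Then the pair $(H,(\sigma_1\cdots\sigma_m=0))$ is slc along $C\setminus\{0\}$. The same holds for a quotient of this pair by a $\CC^*$-action that has finite stabilisers and is free in codimension one.
\end{lem}

\begin{proof}
The fibers of $t$ on $C\setminus\{0\}$ have at worst nodes. So near $C\setminus\{0\}$ the map $(t,\sigma_1,\dots,\sigma_m)$ is a flat family of nodal curves, and the first claim follows by inversion of adjunction. The quotient is locally the quotient of a slice by a finite group acting freely in codimension one.
\end{proof}

Suppose that $c=c_p>0$ has denominator $n$. By the \emph{blow up of $U=U(A,B)$ over $p$} we mean the weighted blow up $\pi\colon\wt U\to U$ with weights $(n,2cn,3cn)$ on $(t-p,x,y)$. Its exceptional curve is the integral curve $D=(C\setminus\{0\})/\CC^*$, where $\alpha,\beta$ are the initial coefficients. Putting $G=nD$, the usual formulas for weighted blow ups give
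\begin{equation}\label{eq: blow up}
K_{\wt U}+D=\pi^*K_U-(c-1)G,\qquad G^2=-\frac{6c}{2c\cdot3c}=-\frac1c .
\end{equation}

\begin{lem}\label{lem: affine slc}
The surface $U(A,B)$ is slc outside the points $(p,0,0)$ with $c_p>1$.
\end{lem}

\begin{proof}
Outside the points $(p,0,0)$ with $c_p>0$ it is a family of nodal curves. The blow up over such a $p$ is a $\CC^*$-quotient of the deformation of $U$ to the cone $C$, so $(\wt U,D)$ is slc along $D$ by Lemma~\ref{lem: cone}. If $c_p\le1$, then $U$ is slc at $(p,0,0)$ by \eqref{eq: blow up}.
\end{proof}

Now let $(\bA,\bB)\in R[t]^2$ reduce to a Weierstrass pair with multiplicity $c$ at $p$. A \emph{rescaling at $p$} is a pair of the form
\begin{equation}\label{eq: rescaling}
\bigl(s^{-4c\rho}\bA(\bp+s^\rho t),\ s^{-6c\rho}\bB(\bp+s^\rho t)\bigr),
\end{equation}
where $\bp\in R$ lifts $p$ and $\rho$ is a positive multiple of $12$.

\begin{lem}\label{lem: rescaling}
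Assume that $c>1$ and that all multiplicities of $(\bA,\bB)$ over $\overline\KK$ are at most $1$. After base change there is a rescaling at $p$ that lies in $R[t]^2$ and whose reduction has degree $c$ and all multiplicities less than $c$. The leading coefficients of this reduction are the initial coefficients at $p$ of the reduction of $(\bA,\bB)$.
\end{lem}

\begin{proof}
Suppose that the reduction of $\bA$ has order $4c$ at $p$; otherwise argue in the same way with $\bB$. By Hensel's lemma, $p$ lifts to a root $\bp$ of the $(4c-1)$-st derivative of $\bA$. Write $\bA=\sum a_i(t-\bp)^i$ and $\bB=\sum b_j(t-\bp)^j$, so that $a_{4c-1}=0$, and put
\[
\rho=\min_{i<4c,\ j<6c}\left\{\frac{\ord_sa_i}{4c-i},\ \frac{\ord_sb_j}{6c-j}\right\}.
\]
This number is positive, and it is finite by the assumption over $\overline\KK$. After base change it is a multiple of $12$. Then \eqref{eq: rescaling} lies in $R[t]^2$, and its reduction $(A',B')$ has degree $c$ and the stated leading coefficients. By the choice of $\rho$, its multiplicity at $0$ is less than $c$. If it had multiplicity $c$ at some $p'\ne0$, then $A'$ would be a non-zero multiple of $(t-p')^{4c}$, contradicting $a_{4c-1}=0$.
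\end{proof}

\section{Computing the stable limits of RU-surfaces}\label{sec: limits}

\subsection{Strategy}
We find the limit of an RU-surface over $\KK$ in three steps.
\begin{enumerate}
\item Extend it to a hypersurface in $\PP(1,3,17,25)$ over $R$ whose reduction has a Weierstrass pair of degree $>\frac52$ and multiplicities $\le\frac52$.
\item Remove the points of multiplicity $>1$ by weighted blow ups.
\item Check that the canonical class is nef, and contract the trivial curve if there is one.
\end{enumerate}
The data met on the way form a tree. At the end of the section we show that all trees occur.

\subsection{The hypersurface}\label{sec: hypersurface}
Let $V\cong\CC^{31}$ be the space of triples $(\theta,k,l)$, where $\theta\in\CC$, $k=\sum_{i\le11}k_it^i$ and $l=\sum_{j\le17}l_jt^j$. Put $\tau=l_{17}$. A triple defines the hypersurface
\begin{equation}\label{eq: Z}
Z\colon\ e\zeta^2+\theta t^3\xi\zeta=\xi^3+\xi\sum k_it^ie^{34-3i}+\sum l_jt^je^{51-3j}
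\end{equation}
in $\PP(1_e,3_t,17_\xi,25_\zeta)$, and $\omega_Z=\Oh_Z(5)$. Let $L$ be one of the subspaces
\[
V,\qquad V_\theta=(\theta=0),\qquad V_\tau=(\tau=0),\qquad V_{\theta\tau}=(\theta=\tau=0).
\]
We need the following results from \cite[\S\S3.7, 4, 5.3]{CFPRR}. A general point of $L$ defines an I-surface with T-singularities. The closure $\gM_L$ of the locus of these surfaces is, respectively, $\MRU$, $\gD_5$, $\gD_{15}$, and a set $\gR$ of dimension $26$. Thus $\dim\gM_L=\dim L-3$. Moreover,
\begin{equation}\label{eq: known}
\gD_5\subset\MG,\qquad \gR\subset\gD_3\cap\gD_5\cap\gD_{15}.
\end{equation}

In the chart $e=1$, the coordinates $x=\xi+\frac1{12}\theta^2t^6$ and $y=\zeta+\frac12\theta t^3\xi$ identify $Z$ with $U(A,B)$, where
\[
A=k-\tfrac1{48}\theta^4t^{12},\qquad B=l-\tfrac1{12}\theta^2t^6k+\tfrac1{864}\theta^6t^{18}.
\]
In particular $Z$ is integral. As coordinates on $V$ we may also use $\theta$ together with the coefficients of $A$ in degrees $\le11$ and of $B$ in degrees $\le17$. Then $V_\theta$ and $V_{\theta\tau}$ are still coordinate subspaces. The pair $(A,B)$ has degree $>\frac52$ if and only if $(\theta,\tau,k_{11},l_{16})\neq0$.

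\begin{lem}\label{lem: Z}
If $(A,B)$ has degree $>\frac52$, then $Z$ is slc along the curve $E=Z\cap(e=0)$. The point $P=(0:0:0:1)$ is of type $\frac1{25}(1,14)$. The point $Q=(0:1:0:0)$ lies on $Z$ if and only if $\tau=0$, and then it has index $3$. At all other points of $E$ the surface is smooth.
\end{lem}

\begin{proof}
The only point of $E$ with $t=0$ is $P$. There we can eliminate $e$, and we get $\frac1{25}(3_t,17_\xi)\cong\frac1{25}(1,14)$.

The chart $t=1$ is a hypersurface in $\frac13(1_e,2_\xi,1_\zeta)$. Along $e=0$ the partial derivatives of its equation are $\zeta^2-k_{11}\xi$, $\theta\zeta-3\xi^2$ and $\theta\xi$. They vanish simultaneously only at the origin $Q$, which lies on $Z$ exactly when $\tau=0$. In that case the hypersurface is the index one cover. If $(\theta,k_{11})\ne(0,0)$, its equation has quadratic part $\xi(\theta\zeta-k_{11}e)$ of rank two, so it has an $A_m$ or a normal crossing point. Otherwise $l_{16}\ne0$ and the tangent cone is the cone over the smooth cubic $e\zeta^2=\xi^3+l_{16}e^3$, so the point is simple elliptic. In all cases $Z$ is slc at $Q$.
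\end{proof}

For $\lambda,u\neq0$ the substitution
\begin{equation}\label{eq: substitution}
(t,x,y)\mapsto(\lambda t+\mu,\ u^2x,\ u^3y)
\end{equation}
acts on $V$, sending $(\theta,A,B)$ to $(u^{-1}\lambda^3\theta,\,u^{-4}A(\lambda t+\mu),\,u^{-6}B(\lambda t+\mu))$. In the original coordinates it reads $\xi\mapsto u^2\xi+r_5(t)$ and $\zeta\mapsto u^3\zeta+r_2(t)\xi+r_8(t)$, with $\deg r_i\le i$. Hence it extends to an isomorphism of the hypersurfaces \eqref{eq: Z}. It preserves each of the subspaces $L$; for $V_\tau$ this follows from Lemma~\ref{lem: Z}. Rescalings are substitutions of this form over $\KK$.

\subsection{Trees}

\begin{defin}\label{def: tree}
An \emph{RU-tree} $\cT$ is a finite rooted tree with a Weierstrass pair $(A_v,B_v)$ at each vertex $v$, subject to the following conditions. We call the degree $d_v$ of the pair the \emph{weight} of $v$.
\begin{itemize}
\item[(a)] The pair at the root comes from a given point of $V$. It has degree $>\frac52$ and all multiplicities $\le\frac52$.
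\item[(b)] At any other vertex $v$, all multiplicities are less than $d_v$.
\item[(c)] The children $w$ of $v$ correspond bijectively to the points $p_w$ at which $(A_v,B_v)$ has multiplicity $>1$. This multiplicity equals $d_w$, and the initial coefficients at $p_w$ are the leading coefficients of $(A_w,B_w)$.
\end{itemize}
\end{defin}

The weights of the vertices other than the root lie in $W$. The weights of the children of $v$ add up to at most $d_v\le3$. So $v$ has at most two children, and if it has two, then $d_v\ge\frac73$ and both have weight less than $2$. In a special tree, the vertex of weight $\frac52$ is the only child of the root.

\begin{exam}\label{ex: cut}
Take a general point of $V$, $V_\theta$ or $V_{\theta\tau}$, and let $c\in W$. We \emph{cut} its pair $(A,B)$ at $c$ as follows. The terms of degree $\geq4c$ in $A$ and $\geq6c$ in $B$ go to the root. The terms of degree $\le4c$ in $A$ and $\le6c$ in $B$ go to a child attached at $p=0$. By generality neither pair has any other point of positive multiplicity, so this is an RU-tree with two vertices. Cutting at all elements of $W$ at once gives a chain with $13$ vertices.
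\end{exam}

We attach a surface $S_v$ to each vertex. For the root, $S_v=Z$. If $v$ is not the root and $d=d_v$ has denominator $n$, then $S_v$ is the closure of $U(A_v,B_v)$ in $\PP(1,n,2dn,3dn)$, and $D_v\subset S_v$ is the curve at infinity. Let $\wt S_v$ be the blow up of $S_v$ over the points $p_w$, where $w$ runs through the children of $v$. By (c), the exceptional curve over $p_w$ has the same equation as $D_w$. Identifying these two curves for every $w$, we glue the $\wt S_v$ to a surface $\wt X_\cT$.

Let $\cT_v$ be the subtree formed by $v$ and its descendants. We say, recursively, that a pair in $R[t]^2$ \emph{realises} $\cT_v$ if it reduces to $(A_v,B_v)$ and, for each child $w$, some rescaling at $p_w$ lies in $R[t]^2$ and realises $\cT_w$. Only finitely many rescalings are involved, so this property is stable under $s$-adically small perturbations.

\subsection{The stable surface of a tree}

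\begin{prop}\label{prop: limit}
Suppose that a point of $V(R)$ realises $\cT$ and defines a klt surface $Z_\KK$ over $\KK$. Then $Z_\KK$ has a flat projective extension with $\QQ$-Cartier canonical class and slc central fiber $\wt X_\cT$.

If $\cT$ is not special, then $K_{\wt X_\cT}$ is ample. If $\cT$ is special and $w$ is the child of the root, then $K_{\wt X_\cT}$ is nef, and the only curve on which it is trivial is the strict transform of $(t=p_we^3)\subset Z$.
\end{prop}

\begin{proof}
We start with the hypersurface \eqref{eq: Z} over $R$ and perform one weighted blow up for each edge, moving away from the root. Let $f(s,t,x,y)=0$ be the Weierstrass equation that realises $\cT_v$, and let $w$ be a child of weight $c$. Translate $t$ so that the rescaling at $p_w$ has $\bp=0$, and blow up the origin with weights $(1,\rho,2c\rho,3c\rho)$. The result is the quotient of
\[
\sigma_1^{-6c\rho}f(\sigma_1\sigma_2,\ \sigma_1^\rho t,\ \sigma_1^{2c\rho}x,\ \sigma_1^{3c\rho}y)=0,\qquad(\sigma_2,t,x,y)\ne0,
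\]
by $\CC^*$, acting with weights $(-1,1,\rho,2c\rho,3c\rho)$ on $(\sigma_1,\sigma_2,t,x,y)$. The action is free outside $\sigma_1=\sigma_2=0$, so the canonical class remains $\QQ$-Cartier.

The new central fiber is $\sigma_1\sigma_2=0$. The divisor $\sigma_2=0$ is the blow up of the old central fiber over $p_w$, and $\sigma_1=0$ is $S_w$. They meet in $D_w$, and along $D_w$ the central fiber is slc by Lemma~\ref{lem: cone}. The chart $\sigma_2=1$ is the Weierstrass family of the rescaled pair. It realises $\cT_w$, so we can continue. The final central fiber is $\wt X_\cT$, and it is slc by Lemmas~\ref{lem: affine slc} and~\ref{lem: Z}.

Let $F$ be the class on $S_v$ of the closure of a fiber of $t$; it is ample. For the root we have $K_Z=\kappa F$ with $\kappa=\frac53$, and $F^2=\frac9{25}$. For the other vertices, adjunction gives $K_{S_v}+D_v=\kappa F$ with $\kappa=d_v-1$, and $F^2=1/d_v$. On $\wt S_v$ let $F_w=F-G_w$ be the strict transform of the fiber over $p_w$, which is an irreducible curve. By \eqref{eq: blow up}, the restriction of $K_{\wt X_\cT}$ to $\wt S_v$ is
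\[
N=\kappa F-\sum_w(d_w-1)G_w=\Bigl(\kappa-\sum_w(d_w-1)\Bigr)F+\sum_w(d_w-1)F_w .
\]
The coefficient of $F$ on the right is positive. For one child this follows from (a) and (b), and for two children from $\sum d_w\le d_v\le3$. Hence $N$ is big and is positive on every curve other than the $F_w$ and $G_w$. Finally $NG_w=1-1/d_w>0$, and
\[
NF_w=\kappa F^2-1+\frac1{d_w}=
\begin{cases}
1/d_w-2/5&\text{if $v$ is the root,}\\
1/d_w-1/d_v&\text{otherwise.}
\end{cases}
\]
This is positive unless $d_w=\frac52$, in which case it is zero. We conclude by the Nakai--Moishezon criterion.
\end{proof}

We put $X_\cT=\wt X_\cT$ if $\cT$ is not special. For a special tree we make the contraction explicit. Translate so that $p_w=0$. Then $t^{10}$ divides $k$ and $t^{15}$ divides $l$. Put
\begin{equation}\label{eq: psi}
(z_2,z_3,z_4,z_5)=(et^3,\ t^5,\ t\xi,\ \zeta),
\end{equation}
so that $z_m\in H^0(Z,mK_Z)$. Multiplying \eqref{eq: Z} by $t^3$ gives the equation of a surface $S\subset\PP(2,3,4,5)$ of degree $12$:
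\begin{multline}\label{eq: S}
z_2z_5^2+\theta z_3z_4z_5=z_4^3+z_2z_4(k_{10}z_2^3+k_{11}z_3^2)\\
+l_{15}z_2^6+l_{16}z_2^3z_3^2+\tau z_3^4 .
\end{multline}
(This is a special case of the relation $R_{13}$ of \cite[\S3.6]{CFPRR}.) Write $\wt Z$ for the root component of $\wt X_\cT$, and $D=D_w$.

\begin{lem}\label{lem: S}
The sections \eqref{eq: psi} define a morphism $\psi\colon\wt Z\to S$ with $\psi^*\Oh_S(1)\sim_\QQ K_{\wt Z}+D$. It contracts $F_w$ to $(0:0:0:1)$ and is an isomorphism elsewhere. It maps $D$ onto the curve $z_3=0$ by
\begin{equation}\label{eq: gluing}
(t:x:y)\mapsto(t^3:0:tx:y).
\end{equation}
\end{lem}

\begin{proof}
The blow up has weights $(2,10,15)$, and $K_{\wt Z}+D=\pi^*K_Z-3D$. For these weights $\xi$ and $\zeta$ have initial forms $x$ and $y$. So $z_2,\dots,z_5$ vanish along $D$ to orders $6,10,12,15$, and $z_m$ is a section of $m(K_{\wt Z}+D)$. On $D$ these sections restrict to \eqref{eq: gluing}, and so have no common zero there. On $Z$ their only common zero is the centre of the blow up. This gives $\psi$.

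The charts $t=1$ of $Z$ and $z_3=1$ of $S$ have the same equation, and $\psi$ identifies them. The rest of $\wt Z$ is $F_w\cup D$, and $F_w$ is the preimage of $(0:0:0:1)$. Over the complement of this point $\psi$ is finite and birational. It is an isomorphism there because $S$ is Cohen--Macaulay and is smooth at the general point of $z_3=0$.
\end{proof}

For special $\cT$ we define $X_\cT$ by replacing $\wt Z$ with $S$ in the gluing. By (S2) and (S3), the stable limit of $Z_\KK$ in Proposition~\ref{prop: limit} is $X_\cT$ in all cases.

\subsection{Which trees occur}

\begin{lem}\label{lem: realise}
For every vertex $v$ of an RU-tree there are $a,b\in sR[t]$ such that $(A_v+a,B_v+b)$ realises $\cT_v$ and the following bounds hold.
\begin{enumerate}
\item If $v$ is not the root, then $\deg a\le4d_v$ and $\deg b\le6d_v$. Both inequalities are strict if $d_v<2$.
\item If $v$ is the root, then $\deg a\le11$ and $\deg b\le17$. If $\theta=\tau=0$, then $\deg b\le16$.
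\end{enumerate}
\end{lem}

\begin{proof}
We argue by induction, taking $a=b=0$ if $v$ has no children. We describe the construction of $a$; that of $b$ is the same with $6$ in place of $4$. Let $w$ be a child of weight $c$, with leading coefficients $(\alpha,\beta)$, and let $(\bA_w,\bB_w)$ be the pair given by induction. For a large multiple $\rho$ of $12$ put
\[
a_w=s^{4c\rho}\bA_w\bigl(s^{-\rho}(t-p_w)\bigr)-\alpha(t-p_w)^{4c}\in sR[t].
\]
It has degree at most $4c$. As $\rho\to\infty$, the rescaling of $A_v+a_w$ with parameters $(p_w,\rho)$ tends $s$-adically to $\bA_w$. If $w$ is the only child we take $a=a_w$, and the bounds follow from $c<d_v$ and $c\le\frac52$.

Suppose that there are two children $w_1,w_2$, of weights $c_1\le c_2<2$. By induction $\deg a_{w_i}<4c_i$, so $a_{w_i}\to0$ as $\rho\to\infty$. Let $a$ be the polynomial of degree less than $\lceil4c_1\rceil+\lceil4c_2\rceil$ with
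\[
a\equiv a_{w_i}\mod(t-p_{w_i})^{\lceil4c_i\rceil}\qquad(i=1,2).
\]
Then $a\to0$, and so the rescaling of $a-a_{w_i}$ at $p_{w_i}$ tends to zero. Hence $(A_v+a,B_v+b)$ realises $\cT_v$ for large $\rho$. It remains to check the bounds.

If $v$ is not the root, then $c_1+c_2\le d_v\le\frac52$. The possibilities are as follows, and all satisfy (1).
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
(c_1,c_2)&(\frac76,\frac76)&(\frac76,\frac54)&(\frac76,\frac43)&(\frac54,\frac54)\\ \hline
d_v\geq&\frac73&\frac52&\frac52&\frac52\\
(\deg a,\deg b)\le&(9,13)&(9,14)&(10,14)&(9,15)
\end{array}
\]
Let $v$ be the root. If $\theta\ne0$, then $A_v$ and $B_v$ are non-zero of degrees $12$ and $18$. Therefore $\sum\lceil4c_i\rceil\le12$ and $\sum\lceil6c_i\rceil\le18$. If $\theta=0$, the same inequalities follow from $c_1+c_2\le\frac{17}6$, because $\lceil4c\rceil\le4c+\frac23$ and $\lceil6c\rceil\le6c+\frac12$ for $c\in W$. If also $\tau=0$, then $c_1+c_2\le\frac{11}4$, and so $\sum\lceil6c_i\rceil\le17$.
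\end{proof}

\begin{prop}\label{prop: all limits}
Let $L$ be one of $V,V_\theta,V_\tau,V_{\theta\tau}$. Every surface in $\gM_L$ is of the form $X_\cT$ for an RU-tree with root in $L$. If $L\neq V_\tau$, then conversely every such $X_\cT$ lies in $\gM_L$.
\end{prop}

\begin{proof}
By (S1), a surface in $\gM_L$ is the stable limit of a general $\KK$-point of $L$. The pair of this point has degree $d>\frac52$ and no multiplicity $>1$. We are free to make base changes and substitutions \eqref{eq: substitution}. First choose $u$ so that the leading coefficients lie in $R$, but not both in $sR$. Then apply $(\lambda,\mu,u)=(s^{-m},0,s^{-dm})$ for a large multiple $m$ of $12$. This fixes the leading coefficients and brings all the others into $R$. Since $-\theta^4/48$ is a coefficient of the pair, we now have a point of $L(R)$, and its reduction has degree $d$.

If the reduction has a point of multiplicity $c>\frac52$, rescale there by Lemma~\ref{lem: rescaling}. The new reduction has degree $c>\frac52$, and its largest multiplicity is less than $c$. After finitely many steps, condition (a) of Definition~\ref{def: tree} holds. Now apply Lemma~\ref{lem: rescaling} at every point of multiplicity $>1$, and repeat this with the rescaled pairs. The weights decrease, so the process ends with an RU-tree $\cT$ that is realised by our family. The stable limit is $X_\cT$.

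Conversely, let $L\ne V_\tau$ and let the root of $\cT$ lie in $L$. By Lemma~\ref{lem: realise}(2), some point of $L(R)$ realises $\cT$. Add $s^m$ times a general vector of $L$, with $m\gg0$. The result still realises $\cT$ and is a general $\KK$-point of $L$. Hence $X_\cT\in\gM_L$.
\end{proof}

\section{The twelve divisors of reducible surfaces}\label{sec: divisors}

We first show that $X_\cT$ remembers its tree.

\begin{lem}\label{lem: iso}
An isomorphism $X_\cT\to X_{\cT'}$ induces an isomorphism of rooted trees. On each component it is given by a substitution \eqref{eq: substitution}. On the root component it induces an isomorphism $Z\to Z'$.
\end{lem}

\begin{proof}
The tree is the dual graph of $X_\cT$. If $\cT$ is not special, then the root component is the only one containing a complete curve that is disjoint from all other components, namely $E$. If $\cT$ is special, there is no such curve. In that case the root is an end of the graph, and $K_{X_\cT}$ has self-intersection $\Oh_S(1)^2=\frac1{10}$ on it. On the other ends the self-intersection is $(d_v-1)^2/d_v\ne\frac1{10}$. So the root is preserved.

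We claim that on each component $t$ is sent to $\lambda t+\mu$. Let $v$ be a vertex other than the root. The points lying on no other component form the complement of a finite set in $U(A_v,B_v)$. So we get an isomorphism of these affine surfaces, and it preserves the order of poles along $D_v$. The functions with the least positive order of pole are exactly the $\lambda t+\mu$ with $\lambda\ne0$.

For the root of a non-special tree, we get an isomorphism between complements of finite sets in $Z$ and $Z'$. It extends, since both surfaces are the Proj of their canonical rings. It preserves the canonical pencil $\langle e^5,e^2t\rangle$ and its base curve $E$, hence also $U=Z\setminus E$. The claim follows.

For the root of a special tree, normalised so that $p_w=0$, the isomorphism $S\to S'$ preserves $\omega_S(D)=\Oh_S(1)$. So it preserves $z_2$ and $z_3$ up to scalars. It therefore preserves $(z_2z_3\ne0)=U\setminus(t=0)$ and multiplies $t=z_3^2/z_2^3$ by a constant.

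In every case we obtain an isomorphism of affine cubics in short Weierstrass form over $\CC(t)$. It must be of the form $(x,y)\mapsto(u^2x,u^3y)$ with $u\in\CC(t)^*$. Since the map and its inverse are regular, $u$ has no zeros or poles on the affine line, except possibly at $t=0$ for a special root. There both pairs have multiplicity $\frac52$, so $u$ is constant in this case too. For a special root we have thus obtained an isomorphism on $Z\setminus\{P\}=U\cup(t\ne0)$, and it extends to $Z$ as before.
\end{proof}

Let $L$ be one of $V,V_\theta,V_{\theta\tau}$ and let $c\in W$. We denote by $\Delta_c(L)$ the closure of the set of surfaces $X_\cT$ obtained by cutting general points of $L$ at $c$, as in Example~\ref{ex: cut}. We put $\Delta_c=\Delta_c(V)$.

\begin{prop}\label{prop: divisors}
The set $\Delta_c(L)$ is an irreducible divisor in $\gM_L$. It contains $X_\cT$ whenever the root of $\cT$ lies in $L$ and has a child of weight $c$.
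\end{prop}

\begin{proof}
The set is irreducible by construction, and it lies in $\gM_L$ by Proposition~\ref{prop: all limits}. It is a proper subset, because the general member of $\gM_L$ is normal. By Lemma~\ref{lem: iso}, if two points of $L$ give isomorphic surfaces, then their pairs differ by a substitution $(\lambda,0,u)$ at the root and a substitution $(\lambda',\mu',u')$ at the child. Given $\lambda,u,\lambda'$, condition (c) of Definition~\ref{def: tree} leaves finitely many values for $u'$. Hence
\[
\dim\Delta_c(L)\ge\dim L-4=\dim\gM_L-1 .
\]

Now let $\cT$ be as in the statement and let $w$ be the given child, with $p_w=0$. Lemma~\ref{lem: realise} provides a pair $(\bA_w,\bB_w)$ of degree $c$ that realises $\cT_w$. We choose a matching family at the root.

If $w$ is the only child, we take the constant pair at the root and replace its initial coefficients at $0$ by the leading coefficients of $(\bA_w,\bB_w)$. If there is a second child $w'$, we carry out the interpolation in the proof of Lemma~\ref{lem: realise} with $a_w=b_w=0$. This gives a point of $L(R)$ that has multiplicity $c$ along $t=0$ and whose rescaling at $p_{w'}$ realises $\cT_{w'}$. As $\rho\to\infty$, its initial coefficients at $0$ tend to the leading coefficients of $(\bA_w,\bB_w)$, which are constant because $c<2$. So a small change of $(\bA_w,\bB_w)$ makes them equal.

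In both cases the two pairs arise by cutting one point of $L(R)$ at $c$. After a small perturbation this is a general $\KK$-point of $L$. It defines a surface over $\KK$ with two components, whose stable limit lies in $\Delta_c(L)$. By (S1) we may compute this limit on each component separately, with the double curve as boundary.

Both components, the double curve and the gluing are already defined over $R$. Along the double curve, the two families of pairs are slc by Lemma~\ref{lem: cone}, with $s$ as one of the parameters. The blow ups in the proof of Proposition~\ref{prop: limit} for the remaining edges of $\cT$ take place away from it. If $c=\frac52$ we also apply $\psi$, which is defined over $R$. The resulting central fibers are the two parts into which $D_w$ divides $X_\cT$, and they are stable pairs. So the limit is $X_\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: closure}]
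The first statement is Proposition~\ref{prop: all limits} for $L=V$. By Proposition~\ref{prop: divisors}, the reducible surfaces form the union of the divisors $\Delta_c$. These are distinct by Lemma~\ref{lem: iso}.

A tree without branching has at most $1+|W|=13$ vertices, and Example~\ref{ex: cut} attains this. If some vertex has two children, their weights satisfy $c_1+c_2\le3$. By inspection of $W$, the two chains starting at these children have at most $8$ vertices together. The remaining vertices form a chain of weights $\ge\frac73$, so there are at most $3$ of them.
\end{proof}

\section{The divisors of index 2 and index 5 meet}\label{sec: meet}

Let $x_0,x_1,q,z$ be coordinates on $\PP(1,1,2,5)$. The general member of $\MG$ has equation $z^2=f_{10}(x_0,x_1,q)$. The general member of $\gD_2$ is obtained by omitting the monomial $q^5$ from $f_{10}$ \cite[\S5.4]{CFPRR}. We show that the surface $S$ of \eqref{eq: S} also arises from a hypersurface of this kind.

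\begin{prop}\label{prop: meet}
We have $\Delta_{5/2}(V_\theta)\subset\gD_2$.
\end{prop}

\begin{proof}
Let $\cT$ be obtained by cutting a general point of $V_\theta$ at $\frac52$, and let $w$ be the child of the root. It suffices to show that $X_\cT\in\gD_2$.

\emph{Step 1: normal form.} Since $\theta=0$, we have $(x,y)=(\xi,\zeta)$. Scale so that $\tau=1$. Choose a root $r$ of $r^3+k_{10}r+l_{15}$ and replace $x$ by $x+rt^5$ on both components. This respects the weights of the blow up and the gluing. The affine equations of $Z$ and $S_w$ become
\begin{align}
y^2&=x^3+h_1t^5x^2+h_2t^{10}x+h_3t^{11}x+h_4t^{16}+t^{17},\notag\\
y^2&=x^3+h_1t^5x^2+h_2t^{10}x+\sum\gamma_{ij}t^ix^j,\label{eq: tail}
\end{align}
where the sum runs over $j\in\{0,1\}$ and $0\le i<15-5j$. The root $r$ is simple, so $h_2=3r^2+k_{10}\neq0$. Defining the $z_m$ by \eqref{eq: psi} in the new coordinates, the equation of $S$ is
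\begin{equation}\label{eq: S2}
z_2z_5^2=z_4^3+z_3^4+h_1z_2^2z_4^2+h_2z_2^4z_4+h_3z_2z_3^2z_4+h_4z_2^3z_3^2,
\end{equation}
and the gluing is still given by \eqref{eq: gluing}.

\emph{Step 2: a second model of $S$.} Put $\eta=x_0q-x_1^3$, and let $Y\subset\PP(1,1,2,5)$ be the surface $z^2=f$, where
\[
f=x_0\eta^3+h_1x_1^2q\eta^2+h_2x_1q^3\eta+h_3x_1\eta^3+h_4q^2\eta^2 .
\]
This form has degree $10$ and does not contain $q^5$. Multiply $z^2=f$ by $q$ and use $x_0q=x_1^3+\eta$. The result is equation \eqref{eq: S2} for the sections
\begin{equation}\label{eq: psi'}
(z_2,z_3,z_4,z_5)=(q,\ \eta,\ x_1\eta,\ z).
\end{equation}
In the chart $\eta=1$ the equation $z^2=f$ eliminates $x_0$. So \eqref{eq: psi'} identifies $Y\cap(\eta\ne0)$ with $S\cap(z_3\ne0)$, which is slc.

Along $\eta=0$, the term $h_2x_1q^3\eta$ shows that $Y$ is smooth except where $x_1q=0$. This leaves the points $O=(1:0:0:0)$ and $O'=(0:0:1:0)$. Near $O'$ the surface is a hypersurface in $\frac12(1_{x_1},1_\eta,1_z)$ with non-degenerate quadratic part $z^2-\eta(h_2x_1+h_4\eta)$. So $O'$ is a $\frac14(1,1)$ point, and $Y$ is slc outside $O$.

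\emph{Step 3: the family.} For each pair $(i,j)$ in \eqref{eq: tail}, write $i=3a+b$ with $0\le b\le2$ and put
\[
m_{ij}=x_0^{10-2a-b-3j}\,x_1^b\,q^a\,\eta^j .
\]
The exponent of $x_0$ is non-negative, since $2a+b\le10$ for $i\le14$ and $2a+b\le6$ for $i\le9$. None of these forms contains $q^5$. Let $g$ be a general form of degree $10$ without $q^5$, and consider the family
\[
z^2=f+\sum\gamma_{ij}\,s^{30-2i-10j}\,m_{ij}+s^{31}g .
\]
Its generic fiber is a general member of $\gD_2$, and its central fiber is $Y$.

\emph{Step 4: the stable limit.} In the chart $x_0=1$ take the coordinates $(t,x,y)=(x_1,\eta,z)$, so that $q=t^3+x$. Blow up $O$ in the total space with weights $(1,2,10,15)$ on $(s,t,x,y)$. The initial form of $q$ is $t^3$, and that of $m_{ij}$ is $t^ix^j$. Hence the equation has weight $30$, with initial form
\[
y^2=x^3+h_1t^5x^2+h_2t^{10}x+\sum\gamma_{ij}\,s^{30-2i-10j}\,t^ix^j .
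\]
By \eqref{eq: tail} the exceptional surface is $S_w$. The new central fiber is $\wt Y\cup_DS_w$, where $\pi\colon\wt Y\to Y$ is the induced blow up. It is slc by Step~2 and Lemma~\ref{lem: cone}, and its canonical class is ample on $S_w$.

On $\wt Y$ the canonical class restricts to $K_{\wt Y}+D=\pi^*K_Y-3D$. The sections \eqref{eq: psi'} have $O$ as their only common zero on $Y$. They vanish along $D$ to orders $6,10,12,15$. As sections of $m(K_{\wt Y}+D)$, for $m=2,\dots,5$, they restrict on $D$ to $(t^3,0,tx,y)$. So they define a birational morphism
\[
\psi'\colon\wt Y\to S\qquad\text{with}\qquad\psi'^*\Oh_S(1)\sim_\QQ K_{\wt Y}+D,
\]
whose restriction to $D$ is \eqref{eq: gluing}. In particular the canonical class of the central fiber is nef. By (S2) and (S3), the stable limit consists of $S$ and $S_w$ glued by \eqref{eq: gluing}. This is $X_\cT$.
\end{proof}

\begin{rmk}
For general $\cT$ as above, the double curve $D$ is smooth and rational. It contains three points of index $2$, given on $S$ by $z_3=z_5=0$, and one point of index $5$. The morphism $\psi'$ contracts the curve $\eta=0$, which passes through the $\frac14(1,1)$ point of $Y$, to one of the points of index $2$. The morphism $\psi$ contracts the curve $F_w$, which passes through the $\frac1{25}(1,14)$ point of $Z$, to the point of index $5$. Thus both T-singularities specialise to non-normal points, and there is no conflict with the non-existence result of \cite[\S5.2]{CFPRR}.
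\end{rmk}

\section{There are no further intersections}\label{sec: intersections}

\subsection{The involution}
Let $X\in\MG$. By (S1), $X$ is the central fiber of a stable family $\cX$ whose generic fiber is a hypersurface $z^2=f_{10}$. If $X\in\gD_2$, we may take $f_{10}$ without $q^5$. The involution $z\mapsto-z$ extends to an involution $\iota$ of $\cX$ over $R$. It is not the identity on any component of $X$. Otherwise it would act trivially on the tangent space of $\cX$ at a general point of that component, and hence on $\cX$.

Let $o\in X$ be a fixed point of odd index $n>1$ whose index one cover is a hypersurface $(\phi=0)\subset(\CC^3,0)$. Since $n$ is odd, $\iota$ has a unique lift $\tilde\iota$ of order two to the index one cover of $(\cX,o)$, and this lift commutes with $\mu_n$. Extend the embedding equivariantly to the total space. Then the cover of $\cX$ is a hypersurface $(\Phi=0)\subset\CC^3\times\CC_s$, the group acts linearly on $\CC^3$, and $\Phi$ is a semi-invariant function that reduces to $\phi$.

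\begin{lem}\label{lem: invariant}
The function $\phi$ is invariant under $\tilde\iota$.
\end{lem}

\begin{proof}
Near $o$, both $2K$ and $nK$ are Cartier on the general fiber. So $K$ is Cartier there, and $\mu_n$ acts freely on the general fiber of the cover. Hence $\Phi(0,0,0,s)$ is not identically zero. A semi-invariant function with this property is invariant.
\end{proof}

\begin{prop}\label{prop: involution}
If $X_\cT\in\MG$, then $\theta=0$. If $X_\cT\in\gD_2$, then moreover $\cT$ is special.
\end{prop}

\begin{proof}
By Lemma~\ref{lem: iso}, $\iota$ induces an involution of $Z$ of the form \eqref{eq: substitution}. Thus $\lambda,u\in\{\pm1\}$, and after translating $t$ we may assume $\mu=0$. In the chart $e=1$ we find
\[
\iota^*\xi=\xi,\qquad\iota^*\zeta=u\zeta+\tfrac12(u-\lambda)\theta t^3\xi .
\]
The canonical form $e^5$ is a multiple of $dt\wedge dx/y$, so it is preserved up to sign. Hence $\iota$ preserves $e^{-25}H^0(Z,5K_Z)$, which is the space of polynomials in $t,\xi,\zeta$ of weighted degree at most $25$. Since $t^3\xi$ has degree $26$, we get
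\[
(u-\lambda)\theta=0,\qquad\iota(e:t:\xi:\zeta)=(e:\lambda t:\xi:u\zeta).
\]

Suppose that $\lambda=-1$. All weights are odd, so in the chart $t=1$ the involution lifts to $(e,\xi,\zeta)\mapsto(-e,-\xi,-u\zeta)$. The equation of $Z$ contains $\xi^3$, so it changes sign under this lift. It therefore has no constant term, and $Q$ is a fixed point of index $3$ on $X_\cT$. This contradicts Lemma~\ref{lem: invariant}. Thus $\lambda=1$. As $\iota$ is not the identity on $Z$, we have $u=-1$, and so $\theta=0$.

Now let the generic fiber of $\cX$ lie in $\gD_2$. The fixed locus of $z\mapsto-z$ in $\PP(1,1,2,5)$ is $(z=0)\cup(x_0=x_1=0)$. Since $f_{10}$ does not contain $q^5$, the fixed locus on the general fiber is the curve $z=0$. In particular it has no isolated points.

Suppose that $\cT$ is not special. Then $X_\cT$ agrees with $Z$ near $P$, where $\iota$ acts by $(t,\xi)\mapsto(-t,-\xi)$. The index one cover is $y_1y_2=y_3^5$, with $(y_1,y_2,y_3)=(t^5,\xi^5,t\xi)$, and $\tilde\iota$ acts by $(-y_1,-y_2,y_3)$. On the cover of $\cX$, the fixed locus of $\tilde\iota$ is
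\[
y_1=y_2=\Phi(0,0,y_3,s)=0 .
\]
Since $\Phi(0,0,y_3,0)=-y_3^5$, this set meets every nearby fiber in a finite non-empty set. It maps onto the fixed locus of $\iota$ near $P$, because the fibers of the cover have odd cardinality. So $\iota$ has an isolated fixed point on the general fiber, a contradiction.
\end{proof}

\subsection{The divisor of index 3}

\begin{prop}\label{prop: index 3}
If $X_\cT\in\gD_3$, then $\theta=\tau=0$.
\end{prop}

\begin{proof}
Since $\gD_3\subset\MG$, we have $\theta=0$. Assume that $\tau\ne0$. If $\cT$ is not special, put $(\Sigma,H)=(Z,K_Z)$. If $\cT$ is special, put $(\Sigma,H)=(S,K_S+D)$, and note that $D\sim3H$. The polynomial $4A^3+27B^2$ has degree $34$, so it is non-zero and $\Sigma$ is normal. As $\tau\ne0$, the surface $\Sigma$ misses the point of index $3$ of its ambient space, and $10H$ is Cartier. We have $10H^2=10$ in the first case and $10H^2=1$ in the second.

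The general member of $\gD_3$ is a complete intersection in $\PP(1,1,2,3,5)$, one of whose equations is $x_0q=x_1^3$ \cite[\S5.4]{CFPRR}. Only finitely many of its points satisfy $x_0=q=0$. So the divisor of the canonical section $x_0$ is $3\Gamma$ for a Weil divisor $\Gamma$.

Let $\cX$ be a stable family with such a generic fiber and with central fiber $X_\cT$. Multiply $x_0$ by a power of $s$ so that it has neither a zero nor a pole along the root component. Away from the other components, its divisor on $\cX$ is three times the closure of $\Gamma$. This closure is Cartier at the smooth points of $X_\cT$. Restricting to the root component, we get $H\sim3\Gamma_0$ in the first case and $H\sim3\Gamma_0+mD$ in the second, for a Weil divisor $\Gamma_0$ and an integer $m$. In both cases $H\sim3\Gamma_1$ for a Weil divisor $\Gamma_1$. Then $10H^2=3\,(10H\cdot\Gamma_1)$ is divisible by $3$, a contradiction.
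\end{proof}

\subsection{Proof of Theorem~\ref{thm: intersections}}

(1) Every surface in $\MRU$ is of the form $X_\cT$. If it lies in $\MG$, then $\theta=0$ by Proposition~\ref{prop: involution}. If $\theta=0$, then $X_\cT\in\gD_5\subset\MG$ by Proposition~\ref{prop: all limits} and \eqref{eq: known}.

(2) By Proposition~\ref{prop: all limits}, the surfaces $X_\cT$ with $\theta=\tau=0$ form the irreducible set $\gR$ of dimension $26$. By \eqref{eq: known}, it lies in both intersections. Proposition~\ref{prop: index 3} gives $\gD_3\cap\MRU\subset\gR$. A surface in $\gD_{15}$ is of the form $X_\cT$ with $\tau=0$, so $\gD_{15}\cap\MG\subset\gR$ by (1).

(3) If $X_\cT\in\gD_2$, then $\theta=0$ and $\cT$ is special, by Proposition~\ref{prop: involution}. All surfaces with these two properties lie in $\Delta_{5/2}(V_\theta)$, by Proposition~\ref{prop: divisors}. In turn $\Delta_{5/2}(V_\theta)\subset\gD_2\cap\gD_5$, by Proposition~\ref{prop: meet}. Hence
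\[
\gD_2\cap\MRU=\gD_2\cap\gD_5=\Delta_{5/2}(V_\theta),
\]
which is an irreducible divisor in $\gD_5$. Its general member is the surface $S\cup S_w$ of Section~\ref{sec: meet}.

(4) A surface in $\gD_2\cap\gD_{15}$ is of the form $X_\cT$ with $\tau=0$. By Proposition~\ref{prop: involution}, we also have $\theta=0$ and $\cT$ is special. So it lies in $\Delta_{5/2}(V_{\theta\tau})$, which is irreducible of dimension $25$ by Proposition~\ref{prop: divisors}. Conversely, this set lies in all four divisors by (1), (2) and (3).\qed

\end{document}
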